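# A short proof of the Lundberg–Rosen–Zhang bound for zeros of polyanalytic polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a polynomial of degree $n$ in $z$ and degree $m$ in $\bar z$, with $n>m\ge1$, has at most $(4m+1)n-5m$ isolated zeros. Degenerate zeros are handled by a single imaginary translation of the variables. Like the original proof, ours uses the Kronheimer–Mrowka theorem. We also show that the bound $(4m+1)n-3m$ can be proved without gauge theory.

## 1. Introduction

**Theorem 1.** *Let $n>m\ge1$, and let $f\in\mathbb C[z,w]$ satisfy $\deg_z f\le n$ and $\deg_w f\le m$. Then $f(z,\bar z)$ has at most*
$$(4m+1)n-5m$$
*isolated zeros in $\mathbb C$.*

### Previous results

For $m=1$, Khavinson and Neumann [KN] proved the bound $5n-5$ using complex dynamics. For general $m$, Khavinson, Lundberg and Perry [KLP] proved the bound $n^2+m^2$ under a coprimality assumption.

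Lundberg, Rosen and Zhang [LRZ] proved Theorem 1 when the whole zero set is finite, and showed that the coefficient $4m+1$ is optimal. Theirs is the only proof I know. It builds a surface in the projective plane from a generic polynomial.

Much of that proof is the reduction to the generic case. The zeros are sorted by the rank of the differential. Zeros of rank one receive a separate local analysis, and zeros of rank zero are removed by repeatedly lowering their order of vanishing. Each round uses parametric transversality and a finiteness theorem for semialgebraic sets.

### What is new

1. **One perturbation handles all degenerate zeros.** We replace $f(z,w)$ by $f(z+is,w+is)$ for a small real $s$ (Lemma 2). This replaces Lemma 3.1, Proposition 3.2 and Lemma 3.3 of [LRZ]. It needs no cases, no induction and no semialgebraic geometry. It also removes the assumption that the zero set is finite.

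2. **The surface needs almost no computation.** The signs of its double points, computed in [LRZ], are not needed. Its degree is read off from two homology classes, without choosing a transverse line.

3. **Gauge theory can be avoided at a cost of $2m$ zeros.** This is proved in Section 4, which is not needed for Theorem 1.

The surface itself and the use of the Kronheimer–Mrowka theorem come from [LRZ], whose authors credit the suggestion to GPT-6.1. Comparing two opposite perturbations is also an idea used there, for zeros of rank one. I have not removed the Kronheimer–Mrowka theorem from the proof of the exact bound; the simplification is in the rest of the argument. No result of [LRZ] is used.

### Quoted results

Write $\mathbb P^k$ for complex projective space. We use the following textbook facts about curves in $\mathbb P^1\times\mathbb P^1$ [H, II.8.18, III.7.9, V.1.4.3, V.1.5.2]. All degrees here are positive.

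* A general curve of a given bidegree is smooth and is transverse to a given smooth curve (Bertini's theorem).
* A smooth curve of bidegree $(n,m)$ is connected and has genus $(n-1)(m-1)$.
* Transverse curves of bidegrees $(n,m)$ and $(n',m')$ meet in $nm'+mn'$ points.

The one deep input is the following.

**Kronheimer–Mrowka theorem** [KM, Theorem 1]. *A closed, connected, oriented, smoothly embedded surface in $\mathbb P^2$ that is homologous to $d>0$ times a line has genus at least $(d-1)(d-2)/2$.*

## 2. Making the zeros nondegenerate

A zero of a smooth map $\mathbb R^2\to\mathbb C$ is *nondegenerate* if the real differential is invertible there. Nondegenerate zeros persist under small perturbations, by the implicit function theorem.

**Lemma 2.** *Suppose that $f(z,\bar z)$ has at least $N\ge1$ isolated zeros. Then there is a polynomial $h$, with $\deg_z h\le\deg_z f$ and $\deg_w h\le\deg_w f$, such that $h(z,\bar z)$ has at least $N$ nondegenerate zeros.*

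*Proof.* Deleting repeated factors, we may assume that $f$ is squarefree. Then so is
$$P(x,y)=f(x+iy,\,x-iy)\in\mathbb C[x,y].$$
The zeros of $f(z,\bar z)$ are the zeros of $P$ in $\mathbb R^2$. We keep $y$ real but allow $x$ to be complex.

Let $(x_0,y_0)$ be one of $N$ chosen isolated real zeros. Since it is isolated, $P(\cdot,y_0)\not\equiv0$. Since $P$ is squarefree, its leading coefficient and its discriminant with respect to $x$ vanish for only finitely many $y$. Hence, for small $\varepsilon$, the roots of $P(\cdot,y)$ are simple and depend smoothly on $y$ in each of the intervals $(y_0-\varepsilon,y_0)$ and $(y_0,y_0+\varepsilon)$. By Rouché's theorem, on each interval one of these roots, $\xi(y)$, tends to $x_0$ as $y\to y_0$.

This gives $2N$ arcs $y\mapsto(\xi(y),y)$ in $\mathbb C\times\mathbb R$, which are pairwise disjoint if $\varepsilon$ is small. On each arc, $\operatorname{Im}\xi$ tends to $0$ at $y_0$. It is not identically $0$, because $(x_0,y_0)$ is an isolated real zero. So $|\operatorname{Im}\xi|$ takes every sufficiently small positive value on every arc.

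By Sard's theorem, we can choose such a value $t>0$ so that $t$ and $-t$ are regular values of all $2N$ functions $\operatorname{Im}\xi$. For one choice of $s\in\{t,-t\}$, at least $N$ of the arcs then contain a point where
$$\operatorname{Im}\xi(y)=s,\qquad \operatorname{Im}\xi'(y)\ne0.$$
The corresponding points $(\operatorname{Re}\xi(y),y)$ are distinct real zeros of $P(x+is,y)$.

At $(\xi(y),y)$ we have $P_x\neq0$ and $P_y=-\xi'(y)P_x$. Since $\xi'(y)$ is not real, $P_x$ and $P_y$ are linearly independent over $\mathbb R$, so these zeros are nondegenerate. Take $h(z,w)=f(z+is,w+is)$, for which $h(z,\bar z)=P(x+is,y)$. $\square$

## 3. Proof of Theorem 1

Suppose that $f(z,\bar z)$ has at least $N\ge 1$ isolated zeros. By Lemma 2, we may assume that it has at least $N$ nondegenerate zeros. The same is then true of every nearby polynomial.

On $\mathbb P^1\times\mathbb P^1$, consider the involution $\tau$ and its fixed set $L$:
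$$\tau(z,w)=(\bar w,\bar z),\qquad L=\{w=\bar z\}.$$

### Step 1. General position

Let $V_{n,m}$ be the space of polynomials of degree at most $n$ in $z$ and at most $m$ in $w$. After bihomogenization, a nonzero $f\in V_{n,m}$ defines a curve $C_f$ of bidegree $(n,m)$. Its reflection $\tau C_f$ is the curve defined by
$$f^*(z,w)=\overline{f(\bar w,\bar z)}\in V_{m,n}.$$

Call a pair $(f_1,f_2)\in V_{n,m}\times V_{m,n}$ *good* if $C_{f_1}$ is smooth, avoids $(\infty,\infty)$, and meets $C_{f_2}$ transversely. The good pairs form a Zariski open set, which is nonempty by Bertini's theorem. So some nonzero polynomial $\Delta$ vanishes on all pairs that are not good.

Now $\Delta(f,f^*)$ is a nonzero polynomial in the coefficients of $f$ and their conjugates, so it cannot vanish on an open subset of $V_{n,m}$. After a small perturbation of $f$, the pair $(f,f^*)$ is therefore good.

Put $C=C_f$. It is a smooth connected curve of genus $(n-1)(m-1)$, and it meets $\tau C$ transversely in $n^2+m^2$ points. These include all points of $C\cap L$, of which there are at least $N$. The remaining ones form $\delta$ pairs $\{p,\tau p\}$, say. Thus
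$$N+2\delta\le n^2+m^2. \tag{1}$$

### Step 2. An immersion into $\mathbb P^2$

Identify $\mathbb P^2$ with the set of unordered pairs of points of $\mathbb P^1$, by sending a binary quadratic form to its roots. The map $(u,v)\mapsto\{u,v\}$ is holomorphic and is a local diffeomorphism off the diagonal. In affine coordinates it is $(u+v,uv)$. Define
$$\Psi:\mathbb P^1\times\mathbb P^1\to\mathbb P^2,\qquad \Psi(z,w)=\{\bar z,w\}.$$
The fibres of $\Psi$ are the orbits of $\tau$, and $\Psi$ is a local diffeomorphism off $L$.

*The restriction $\Psi|_C$ is an immersion.* We need only check this at a point $p\in C\cap L$, which lies in the affine chart. If $d\Psi$ kills $v=(a,b)\in T_pC$, then $\bar a+b=0$. Hence $d\tau(v)=(\bar b,\bar a)=-v$. So $v$ is also tangent to $\tau C$, and $v=0$ by transversality.

*Its only multiple points are $\delta$ transverse double points.* Two distinct points of $C$ have the same image exactly when they form one of the $\delta$ pairs $\{p,\tau p\}$. The two sheets through $\Psi(p)$ are the images of the germs of $C$ and $\tau C$ at $p$ under a local diffeomorphism, so they are transverse.

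*It has degree $d=n-m$.* In homology,
$$[C]=n\,[\{\mathrm{pt}\}\times\mathbb P^1]+m\,[\mathbb P^1\times\{\mathrm{pt}\}].$$
The map $\Psi$ sends each of these two spheres bijectively onto a line, the first holomorphically and the second antiholomorphically. So $\Psi_*[C]$ is $n-m$ times the class of a line.

### Step 3. The genus

In a small ball about a double point, $\Psi(C)$ consists of two discs whose boundaries form an oriented Hopf link. Whatever its orientations, a Hopf link bounds an oriented annulus, namely a band with one full right or left twist. Replace the two discs by this annulus and smooth the corners.

This operation keeps the surface connected and oriented, and lowers its Euler characteristic by $2$. It takes place in a ball, so it preserves the homology class. Doing it at every double point gives a closed, connected, oriented, embedded surface $\Sigma$ of degree $d$ and genus
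$$g=(n-1)(m-1)+\delta.$$

By (1), $N\le n^2+m^2+2(n-1)(m-1)-2g$. Since $d=n-m$, this is the same as
$$N\le(4m+1)n-5m+\bigl[(d-1)(d-2)-2g\bigr]. \tag{2}$$
As $d>0$, the Kronheimer–Mrowka theorem says that the bracket is at most $0$. This proves Theorem 1. $\square$

## 4. A linear bound without gauge theory

The proof of the Kronheimer–Mrowka theorem uses the Seiberg–Witten equations. A bound with the same optimal coefficient of $n$ follows instead from the Milnor conjecture, which Rasmussen proved by a purely combinatorial argument.

**Milnor conjecture** (Kronheimer–Mrowka; combinatorial proof in [R, Corollary 1]). *A compact, connected, oriented, smoothly embedded surface in the $4$-ball whose boundary is the $(p,q)$ torus knot has genus at least $(p-1)(q-1)/2$.*

**Proposition 3.** *With the Milnor conjecture in place of the Kronheimer–Mrowka theorem, the argument above gives $N\le(4m+1)n-3m$.*

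*Proof.* By (2), it suffices to show that $g+m\ge(d-1)(d-2)/2$. We use standard tube and band constructions.

Let $\ell\subset\mathbb P^2$ be the line of pairs containing a point $a\in\mathbb C$. Then
$$\Psi^{-1}(\ell)=\{w=a\}\cup\{z=\bar a\}.$$
For all but finitely many $a$, these two fibres are transverse to $C$ and avoid $C\cap\tau C$. Fix such an $a$, and choose the balls of Step 3 disjoint from $\ell$. Then $\Sigma$ meets $\ell$ transversely in $n+m$ points. The algebraic intersection number is $n-m$, so exactly $m$ of these points are negative. After an isotopy, $\Sigma$ meets a tubular neighbourhood of $\ell$ in normal discs.

Join the negative points to $m$ of the positive points by disjoint arcs in $\ell$ that avoid the other intersection points. For each arc, remove the normal discs at its two ends and insert the normal circle bundle of $\ell$ over the arc. The orientation extends because the two signs are opposite. The resulting surface is connected, has genus $g+m$, and meets $\ell$ in $d$ points, all positive.

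Remove a thinner tubular neighbourhood of $\ell$. What remains of $\mathbb P^2$ is a $4$-ball, and what remains of the surface is bounded by $d$ coherently oriented Hopf fibres. This link is the closure of the braid $(\sigma_1\cdots\sigma_{d-1})^d$.

Attach $d-1$ half-twisted bands to insert one more factor $\sigma_1\cdots\sigma_{d-1}$. The boundary becomes the $(d,d+1)$ torus knot. The Euler characteristic becomes $2-2(g+m)-d-(d-1)$, so the genus is $g+m+d-1$. The Milnor conjecture gives
$$g+m+d-1\ge \frac{d(d-1)}2,$$
which is the required inequality. $\square$
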